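# A short proof of the matching theorem for the essential components of the tempered dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clare, Higson and Song constructed the essential components of the tempered dual of a connected linear real reductive group, and proved that Dirac cohomology matches them bijectively with the genuine irreducible representations of the spin cover of $K$. We give a short proof that uses neither cohomological induction nor Vogan's classification. The Dirac cohomology is found by Frobenius reciprocity and a comparison of two eigenvalues. The essential components are found by a count of roots modulo 2.

## 1. Introduction

Let $G$ be a connected linear real reductive group, with Cartan involution $\theta$, maximal compact subgroup $K$ and Cartan decomposition $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak s_0$. Dropping the subscript $0$ denotes complexification. Let $S$ be an irreducible complex Clifford module for $\mathfrak s_0$. Let $\widetilde K\to K$ be the pullback of $\mathrm{Spin}(\mathfrak s_0)\to SO(\mathfrak s_0)$. An irreducible representation of $\widetilde K$ is *genuine* if it does not factor through $K$. The *Dirac cohomology* $H_D(X)$ of a unitary $(\mathfrak g,K)$-module $X$ is the kernel of the Dirac operator $D$ on $X\otimes S$. It is a $\widetilde K$-module.

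The components of the tempered dual are indexed by associate classes $[P,\sigma]$, where $P=MAN_P$ is parabolic and $\sigma$ is a discrete series representation of $M$. Let $W_\sigma$ be the stabilizer of $\sigma$ in $N_K(\mathfrak a_0)/Z_K(\mathfrak a_0)$. Let $W'_\sigma$ be the subgroup whose Knapp–Stein intertwiners are scalar on $\mathrm{Ind}_P^G(\sigma\otimes 1)$. The component is *essential* if $W'_\sigma=1$. It is *matched* with $V$ if $V$ occurs in $H_D(\mathrm{Ind}_P^G(\sigma\otimes 1))$.

> **Matching theorem** [CHS]. Matching is a bijection between the essential components and the genuine irreducible representations of $\widetilde K$.

**Previous work.** Wassermann [W] observed that the essential components carry the $K$-theory of $C_r^*(G)$. Clare, Higson, Song and Tang [CHST] deduced the Connes–Kasparov isomorphism from the matching theorem. The only complete proof of the matching theorem that I know is in [CHS], which also constructs and parametrizes the essential components. That proof uses:

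- Vogan's classification by cohomological induction [V];
- Vogan's $R$-group theory, and a comparison of it with that of Knapp and Stein;
- the Dong–Huang formula for the Dirac cohomology of cohomologically induced modules [DH].

Tempered representations with Dirac cohomology are also studied in [DD, DoDu], using Vogan's lowest $K$-type theory. For other approaches to the Connes–Kasparov isomorphism see [L, A, BHY].

**What is new.** We prove the construction, the parametrization and the matching theorem, for the same class of groups, without these three ingredients. We also prove that $H_D$ vanishes for inessential components, which [CHS] deduces from [DH].

Beyond structure theory we quote three classical facts, stated in §2: the description of the discrete series, Parthasarathy's formula for $D^2$, and the Knapp–Stein description of $W'_\sigma$ by Harish-Chandra's rank-one Plancherel factors. The new steps are Proposition 3, which replaces cohomological induction and [DH], and Lemma 4, which together with the Plancherel factors replaces Vogan's $R$-group theory.

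The construction in §3 is that of [CHS]. The coroot argument at the end of §6 is Vogan's [V, §4.3] and is also used in [CHS]. Extremal weight arguments of the kind used in §5 are familiar from [P, VZ].

## 2. Notation and classical facts

Fix a $G$- and $\theta$-invariant symmetric form on $\mathfrak g_0$, negative definite on $\mathfrak k_0$ and positive definite on $\mathfrak s_0$. We use it to regard a weight of a toral subalgebra $\mathfrak t_0\subset\mathfrak k_0$ as an *element* of $i\mathfrak t_0$.

Any $\lambda\in i\mathfrak k_0$ acts with real eigenvalues in representations of $\widetilde K$. Given $\lambda$, put
$$\mathfrak l=\ker(\operatorname{ad}\lambda),\qquad \mathfrak u=\text{the sum of the positive eigenspaces of }\operatorname{ad}\lambda .$$
Write $\rho(\mathfrak v)$ for half the trace of the adjoint action on a subspace $\mathfrak v$. Both $\langle\lambda,\cdot\rangle$ and $\rho(\mathfrak u)$ vanish on $[\mathfrak l,\mathfrak l]$.

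### Spinors

Fix a maximal torus $T^c\subset K$ and positive roots for $K$, with half-sum $\rho_K$. A weight is *integral* if it exponentiates to $T^c$. Put $d=\operatorname{rank}G-\operatorname{rank}K$.

If $\pm\gamma_i$ are the nonzero weights of $\mathfrak s$, then the weights of $S$, and of $S^*$, are $\frac12\sum\pm\gamma_i$. Each choice of signs occurs $2^{\lfloor d/2\rfloor}$ times. Let $\Lambda$ be the set of dominant $\kappa$ such that $\kappa-\omega$ is integral for one, hence every, weight $\omega$ of $S$. By highest weight theory, the genuine irreducible representations are the $V_\kappa$ with highest weight $\kappa\in\Lambda$.

### Parameters

Let $H=TA$ be a $\theta$-stable Cartan subgroup, where $T=H\cap K$ is abelian but possibly disconnected. Write $Z_G(A)=MA$. A root of $\mathfrak h$ is *imaginary* if it vanishes on $\mathfrak a$, *real* if it vanishes on $\mathfrak t$, and *complex* otherwise. Say that $H$ is *adapted* to $\lambda$ if $\lambda\in i\mathfrak t_0$ and no imaginary root is orthogonal to $\lambda$.

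A *parameter* is a triple $p=(H,\lambda,\Gamma)$, where $H$ is adapted to $\lambda$ and $\Gamma$ is a character of $T$ with
$$d\Gamma=\lambda+\rho(\mathfrak u\cap\mathfrak m\cap\mathfrak s)-\rho(\mathfrak u\cap\mathfrak m\cap\mathfrak k).$$
All real roots lie in $\mathfrak l$. The complex roots in $\mathfrak u$ come in pairs $\{\beta,\theta\beta\}$. If $E_\beta$ is a root vector, such a pair contributes $E_\beta+\theta E_\beta$ to $\mathfrak u\cap\mathfrak k$ and $E_\beta-\theta E_\beta$ to $\mathfrak u\cap\mathfrak s$. These two vectors have the same $T$-weight. Hence, on $\mathfrak t$,
$$d\Gamma=\lambda+\rho(\mathfrak u\cap\mathfrak s)-\rho(\mathfrak u\cap\mathfrak k).\tag{1}$$
Giving $\Gamma$ is therefore the same as giving a character $\delta$ of $T$ with
$$d\delta=\lambda-\rho(\mathfrak u),\qquad\text{where}\quad \Gamma=\delta\cdot\det\nolimits_{\mathfrak u\cap\mathfrak s}.\tag{2}$$

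A real root $\alpha$ gives a $\theta$-stable subalgebra $\mathfrak{sl}(2,\mathbb R)_\alpha\subset\mathfrak g_0$ with standard basis $\alpha^\vee,E_\alpha,-\theta E_\alpha$. Put
$$Z_\alpha=E_\alpha+\theta E_\alpha,\qquad m_\alpha=\exp(\pi Z_\alpha)=\exp(\pi i\alpha^\vee).\tag{3}$$
The last equality holds in $SL(2,\mathbb C)$, hence in any matrix realization of $G$. So $m_\alpha$ lies in $T$, is central in $M$, has square $1$, and acts on $\mathfrak g_\beta$ by $(-1)^{\beta(\alpha^\vee)}$.

### The three facts

**(F1) Discrete series** (Harish-Chandra, Schmid; see [K, Theorem 9.20 and §XII.8]). Let $p$ be a parameter, and call an imaginary root positive if it lies in $\mathfrak u$. One has $T=T^0Z(M)$. So the irreducible representations of $B=(K\cap M^0)T$ are classified by their highest weights, which are characters of $T$.

There is a discrete series representation $\sigma^\sharp$ of $M^0T$ with Harish-Chandra parameter $\lambda$ that contains exactly once the $B$-type $F$ of highest weight $\Gamma$. The highest weight of any other $B$-type in $\sigma^\sharp$ has differential $d\Gamma$ plus a nonempty sum of positive imaginary roots.

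The representation $\sigma=\mathrm{Ind}_{M^0T}^M\sigma^\sharp$ is in the discrete series of $M$. Every discrete series representation of $M$ arises in this way, from a parameter that is unique up to $K\cap M$-conjugacy.

Thus the components of the tempered dual correspond to the $K$-conjugacy classes of parameters. Let $X_p$ be the $(\mathfrak g,K)$-module of $\mathrm{Ind}_P^G(\sigma\otimes1)$. It has infinitesimal character $\lambda$, and $X_p|_K=\mathrm{Ind}_B^K\sigma^\sharp$.

**(F2) Parthasarathy's formula** ([P]; see [HP, §3.1]). On the $V_\kappa$-isotypic part of $X_p\otimes S$, the operator $D^2$ is a nonzero constant times $|\kappa+\rho_K|^2-|\lambda|^2$. By unitarity, $\ker D=\ker D^2$.

**(F3) Plancherel factors** ([HC], [KS, §13]; see [K, §§XIV.7, XIV.9]). Partition the non-imaginary roots into sets $\Delta_\eta$, according to the ray $\eta\subset\mathfrak a_0^*$ that contains their restriction to $\mathfrak a_0$. Up to a nonzero constant, the rank-one Plancherel factor of $\sigma$ attached to $\eta$ is
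$$\mathrm{pl}_\eta(\nu)=f_\eta(\nu)\prod_{\beta\in\Delta_\eta}\langle\lambda+i\nu,\beta\rangle\qquad(\nu\in\mathfrak a_0^*).$$
Here $f_\eta=1$ if $\Delta_\eta$ contains no real root. Otherwise $\Delta_\eta$ contains exactly one real root $\alpha$, and with $r_\alpha=\frac12\sum_{\beta\in\Delta_\eta}\beta(\alpha^\vee)\in\mathbb Z$,
$$f_\eta(\nu)=\begin{cases}\coth\big(\tfrac\pi2\nu(\alpha^\vee)\big)&\text{if }\Gamma(m_\alpha)=(-1)^{r_\alpha},\\[2pt] \tanh\big(\tfrac\pi2\nu(\alpha^\vee)\big)&\text{otherwise.}\end{cases}$$
The group $W'_\sigma$ is generated by the reflections in those $\eta$ for which $\mathrm{pl}_\eta(0)=0$.

## 3. The theorem

Let $\lambda\in i\mathfrak t_0^c$ be strictly dominant, so that $\mathfrak l\cap\mathfrak k=\mathfrak t^c$ and $\rho(\mathfrak u\cap\mathfrak k)=\rho_K$. Let $\pm\beta_1,\dots,\pm\beta_N$ be the nonzero weights of $\mathfrak t^c$ in $\mathfrak l\cap\mathfrak s$. Define a weight of $\mathfrak t^c$ by
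$$\mu=\lambda-\rho(\mathfrak u)-\tfrac12\sum_j\beta_j=(\lambda-\rho_K)-\Big(\rho(\mathfrak u\cap\mathfrak s)+\tfrac12\sum_j\beta_j\Big).\tag{4}$$
The last bracket is a weight of $S$.

**Construction.** Given $\kappa\in\Lambda$, take $\lambda=\kappa+\rho_K$. Then $\mu$ is integral. Let $H=TA$ be the Cartan subgroup of a maximally split $\theta$-stable Cartan subalgebra of $\mathfrak l_0$. Put $\delta=e^\mu|_T$ and
$$p_\kappa=(H,\ \lambda,\ \delta\cdot\det\nolimits_{\mathfrak u\cap\mathfrak s}).$$

**Theorem.**

**(A)** *The triple $p_\kappa$ is a parameter. Its $K$-conjugacy class is independent of the choices and determines $\kappa$.*

**(B)** *For any parameter $p$, the following are equivalent.*

- (i) *The component of $p$ is essential.*
- (ii) *The roots of $\mathfrak h$ in $\mathfrak l$ are real, they form a system of type $A_1\times\dots\times A_1$ (possibly empty), and $\delta(m_\alpha)=-1$ for each of them.*
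- (iii) *The parameter $p$ is $K$-conjugate to $p_\kappa$ for some $\kappa\in\Lambda$.*
- (iv) *$H_D(X_p)\neq0$.*

**(C)** *$H_D(X_{p_\kappa})$ is a direct sum of $2^{N+\lfloor d/2\rfloor}$ copies of $V_\kappa$.*

By (A) and (B), the map $\kappa\mapsto p_\kappa$ gives a bijection from $\Lambda$ onto the essential components. By (C), this bijection is the matching relation. So the Theorem contains the matching theorem.

## 4. The construction: (A) and (ii) ⇔ (iii)

**Lemma 1.** *Let $H$ be adapted to $\lambda$. Then $\mathfrak l\cap\mathfrak k$ is abelian if and only if the roots of $\mathfrak h$ in $\mathfrak l$ are $\pm\alpha_1,\dots,\pm\alpha_N$, with the $\alpha_j$ real and mutually orthogonal. In that case, writing $\mathfrak z_0$ for the center of $\mathfrak l_0$,*
$$\mathfrak l_0=\mathfrak z_0\oplus\bigoplus_j\mathfrak{sl}(2,\mathbb R)_{\alpha_j},\qquad \mathfrak l_0\cap\mathfrak k_0=\mathfrak t_0\oplus\bigoplus_j\mathbb RZ_{\alpha_j}.\tag{5}$$

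*Proof.* If the roots have this form, then (5) is immediate and $\mathfrak l\cap\mathfrak k$ is abelian.

Conversely, suppose $\mathfrak l\cap\mathfrak k$ is abelian. There is no imaginary root in $\mathfrak l$, because $H$ is adapted. There is no complex root $\beta$ in $\mathfrak l$, because $E_\beta+\theta E_\beta$ would not commute with $\mathfrak t$. Suppose real roots $\alpha,\beta$ were neither proportional nor orthogonal. After a change of sign, $\alpha+\beta$ would be a root. Then $[Z_\alpha,Z_\beta]$ would have the nonzero component $[E_\alpha,E_\beta]$ in $\mathfrak g_{\alpha+\beta}$, a contradiction. ∎

**Lemma 2.** *Let $\lambda\in i\mathfrak t^c_0$ be strictly dominant.*

(a) *The Cartan subgroups adapted to $\lambda$ are those whose Lie algebra is $\theta$-stable and maximally split in $\mathfrak l_0$. They are conjugate under $T^c$, and $T=Z_{T^c}(\mathfrak a_0)$.*

(b) *Each $e^{\beta_j}$ is trivial on $T$.*

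(c) *Let $\delta$ be a character of $T$ with $d\delta=\lambda-\rho(\mathfrak u)$. Then $\delta(m_{\alpha})=-1$ for all real roots $\alpha$ if and only if $\mu$ is integral and $\delta=e^\mu|_T$.*

*Proof.* (a) If $H$ is adapted, then $\mathfrak h=Z_{\mathfrak l}(\mathfrak a)$, so $\mathfrak a_0$ is maximal abelian in $\mathfrak l_0\cap\mathfrak s_0$. Conversely, take any such $\mathfrak a_0$. Then $Z_{\mathfrak l}(\mathfrak a)=Z_{\mathfrak t^c}(\mathfrak a)\oplus\mathfrak a$ is $\theta$-stable, contains $\lambda$, and is maximal abelian in $\mathfrak g$. It is thus a Cartan subalgebra with no imaginary root in $\mathfrak l$.

All such $\mathfrak a_0$ are conjugate under $\exp(\mathfrak l_0\cap\mathfrak k_0)=T^c$. Since $K$ is connected, $Z_K(\lambda)=T^c$. Hence $T=Z_K(\mathfrak h)=Z_{T^c}(\mathfrak a_0)$.

(b) By (5), each $Y\in\mathfrak t_0^c$ is uniquely $Y_0+\sum t_jZ_{\alpha_j}$ with $Y_0\in\mathfrak t_0$. The element $\exp Y$ fixes $\mathfrak z_0$ and rotates the plane $\mathfrak s_0\cap\mathfrak{sl}(2,\mathbb R)_{\alpha_j}$, which contains $\alpha_j^\vee$, through the angle $2t_j$. So the $\beta_j$ correspond to the $\alpha_j$, with $\beta_j(Y)=\pm2it_j$. By (a),
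$$\exp Y\in T\iff t_j\in\pi\mathbb Z\ \text{ for all } j.$$
This gives (b).

(c) Both $\lambda$ and $\rho(\mathfrak u)$ vanish on $Z_{\alpha_j}\in[\mathfrak l,\mathfrak l]$. So $\mu(Z_{\alpha_j})=\pm i$, while $\mu|_{\mathfrak t}=d\delta$. For $Y=Y_0+\pi\sum n_jZ_{\alpha_j}$ with $n_j\in\mathbb Z$, we get
$$\delta(\exp Y)=e^{\mu(Y_0)}\prod_j\delta(m_{\alpha_j})^{n_j},\qquad e^{\mu(Y)}=e^{\mu(Y_0)}\prod_j(-1)^{n_j}.$$
Thus $\delta(m_{\alpha_j})=-1$ for all $j$ if and only if $e^{\mu(Y)}=\delta(\exp Y)$ whenever $\exp Y\in T$. The latter condition includes the case $\exp Y=1$. So it says exactly that $\mu$ is integral and $e^\mu|_T=\delta$. ∎

*Proof of (A).* By Lemma 2(a), $H$ is adapted and unique up to $T^c$-conjugacy. By Lemma 2(b), $e^\mu|_T$ has the differential required in (2) and does not depend on the signs of the $\beta_j$. The $K$-orbit of $\lambda$ has only one dominant element, so it determines $\kappa$. ∎

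*Proof of (ii) ⇔ (iii).* Lemmas 1 and 2(c) show that $p_\kappa$ satisfies (ii).

Conversely, assume (ii). By Lemma 1 the centralizer of $\lambda$ in $\mathfrak k$ is abelian, so we may conjugate $p$ to make $\lambda$ strictly dominant. By Lemma 2(c), $\mu$ is integral and $\delta=e^\mu|_T$.

By (4), $\kappa=\lambda-\rho_K$ is the sum of $\mu$ and a weight of $S$. Its values on the simple coroots of $\mathfrak k$ are therefore integers. They exceed $-1$, because $\kappa+\rho_K$ is strictly dominant. So $\kappa\in\Lambda$ and $p=p_\kappa$. ∎

## 5. Dirac cohomology: (C) and (iii) ⇔ (iv)

Both assertions follow from the next proposition.

**Proposition 3.** *Let $p$ be any parameter and let $\kappa\in\Lambda$. The multiplicity of $V_\kappa$ in $H_D(X_p)$ is $2^{N+\lfloor d/2\rfloor}$ if $p$ is conjugate to $p_\kappa$, and is $0$ otherwise.*

*Proof.* Conjugate $p$ so that $\lambda$ is a dominant element of $i\mathfrak t_0^c$. By (F2) we may assume that $|\kappa+\rho_K|=|\lambda|$. Let $U$ be the $K$-module $V_\kappa\otimes S^*$. By (F2) and Frobenius reciprocity, the multiplicity is
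$$\dim\operatorname{Hom}_K(U,X_p)=\dim\operatorname{Hom}_B(U,\sigma^\sharp).$$

We compare the eigenvalues of $\lambda\in i\operatorname{Lie}(B)$ on $U$ and on $\sigma^\sharp$. The largest eigenvalue on $U$ is the sum of the largest eigenvalues on $V_\kappa$ and on $S^*$, namely
$$a=\langle\lambda,\kappa\rangle+\langle\lambda,\rho(\mathfrak u\cap\mathfrak s)\rangle.$$
Since $\lambda$ is dominant, $\langle\lambda,\rho(\mathfrak u\cap\mathfrak k)\rangle=\langle\lambda,\rho_K\rangle$. So by (1), the eigenvalue on the highest weight vector of $F\subset\sigma^\sharp$ is
$$b=|\lambda|^2+\langle\lambda,\rho(\mathfrak u\cap\mathfrak s)\rangle-\langle\lambda,\rho_K\rangle.$$
By (F1), every other $B$-type of $\sigma^\sharp$ has an eigenvalue greater than $b$. But
$$b-a=|\lambda|^2-\langle\lambda,\kappa+\rho_K\rangle=\tfrac12\,|\lambda-\kappa-\rho_K|^2\ \ge\ 0.$$
So $F$ is the only $B$-type of $\sigma^\sharp$ that can occur in $U$, and it can occur only if $\lambda=\kappa+\rho_K$.

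Assume now that $\lambda=\kappa+\rho_K$, so that $a=b$. Let $U_a$ be the $a$-eigenspace of $\lambda$ in $U$. Every vector of $T$-weight $\Gamma$ in $U$ lies in $U_a$. It is then a highest weight vector for $B$, because positive root vectors raise the eigenvalue of $\lambda$. So the multiplicity of $F$ in $U$ equals the multiplicity of $\Gamma$ in $U_a$.

Since $\lambda$ is strictly dominant, its top eigenspace in $V_\kappa$ is the highest weight line. The $T^c$-weights of $U_a$ are therefore
$$\kappa+\rho(\mathfrak u\cap\mathfrak s)+\tfrac12\sum_j\pm\beta_j,$$
each with multiplicity $2^{\lfloor d/2\rfloor}$. By (4), each of them equals $\mu+2\rho(\mathfrak u\cap\mathfrak s)$ plus a sum of some of the $\beta_j$. By Lemma 2(a,b), $T$ lies in $T^c$ and acts on all of $U_a$ by the single character $e^\mu\det_{\mathfrak u\cap\mathfrak s}$.

The multiplicity is thus $\dim U_a=2^{N+\lfloor d/2\rfloor}$ if $\Gamma$ is this character, that is, if $p=p_\kappa$. Otherwise it is $0$. ∎

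## 6. Essential components: (i) ⇔ (ii)

**Lemma 4.** *Let $p$ be a parameter such that $\mathfrak l$ contains no complex root. Then $\det_{\mathfrak u\cap\mathfrak s}(m_\alpha)=(-1)^{r_\alpha-1}$ for every real root $\alpha$.*

*Proof.* The complex roots fall into quadruples $Q=\{\pm\beta,\pm\theta\beta\}$, and $n_Q=|\beta(\alpha^\vee)|$ depends only on $Q$. By hypothesis, each $Q$ has exactly one pair $\{\beta,\theta\beta\}$ in $\mathfrak u$. So $Q$ contributes one vector $E_\beta-\theta E_\beta$ to $\mathfrak u\cap\mathfrak s$, on which $m_\alpha$ acts by $(-1)^{n_Q}$. On imaginary root vectors $m_\alpha$ acts trivially. The determinant is therefore $(-1)^{\sum_Q n_Q}$.

The reflection $s_\alpha$ commutes with $\theta$. So it permutes the quadruples, and it preserves $n_Q$. Modulo 2, we need only sum over the $s_\alpha$-stable quadruples with $n_Q\ne0$.

The roots $\beta$ and $s_\alpha\beta$ have the same nonzero restriction to $\mathfrak t$. So these are the quadruples with $s_\alpha\beta=\theta\beta$, that is, those for which $\beta|_{\mathfrak a}$ is a multiple of $\alpha$. Each of them has exactly two roots in the set $\Delta_\eta$ containing $\alpha$, and these roots exhaust $\Delta_\eta\smallsetminus\{\alpha\}$. Since $\alpha(\alpha^\vee)=2$, their $n_Q$ add up to $r_\alpha-1$. ∎

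*Proof of (i) ⇔ (ii).* By (F3), the component is essential if and only if $\mathrm{pl}_\eta(0)\neq0$ for every $\eta$. At $\nu=0$, a complex root $\beta$ contributes the factor $\langle\lambda,\beta\rangle$. A real root $\alpha$ contributes the limit of $\langle i\nu,\alpha\rangle f_\eta(\nu)$. This limit is finite and nonzero in the $\coth$ case, and zero in the $\tanh$ case.

So (i) holds if and only if $\mathfrak l$ contains no complex root and $\Gamma(m_\alpha)=(-1)^{r_\alpha}$ for all real $\alpha$. By (2) and Lemma 4, this is equivalent to
$$\text{all roots in }\mathfrak l\text{ are real, and }\delta(m_\alpha)=-1\text{ for each of them.}\tag{6}$$

Clearly (ii) implies (6). Conversely, assume (6), and suppose that real roots $\alpha,\beta$ are neither proportional nor orthogonal. We may assume $\langle\alpha,\beta\rangle<0$. Then $\alpha^\vee+\beta^\vee=\gamma^\vee$ for a real root $\gamma$, and (3) gives $m_\gamma=m_\alpha m_\beta$. Applying $\delta$ gives $-1=1$, a contradiction. So (ii) holds. ∎

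This completes the proof of the Theorem.

## 7. Complements

**The statements in Vogan's language.** The paper [CHS] labels components by *Vogan data* $(\mathfrak q,H,\delta)$, where $\mathfrak q=\mathfrak l+\mathfrak u$ is a $\theta$-stable parabolic subalgebra and $\mathfrak h\subset\mathfrak l$. Put $\lambda=d\delta+\rho(\mathfrak u)\in i\mathfrak t_0$. The defining conditions then read as follows.

- "$L$ is quasi-split and $H$ is maximally split in $L$" says that $\mathfrak l$ has no imaginary root.
- "$\delta$ is fine" says that $d\delta$ vanishes on $\mathfrak t\cap[\mathfrak l,\mathfrak l]$, that is, $\lambda$ is orthogonal to the roots in $\mathfrak l$.
- The remaining condition says that $\lambda$ is positive on the roots in $\mathfrak u$.

So Vogan data are our parameters, written with $\delta$ in place of $\Gamma$. Formula (2) is the standard dictionary between the two labellings, under which the standard module of $(\mathfrak q,H,\delta)$ is $X_p$ [V, 6.6.2 and 6.6.15]. The dictionary is needed only to translate the statements, and played no part in the proof.

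By Lemma 1, condition (ii) is the definition of *essential Vogan data* in [CHS]. Hence (A) together with (ii) ⇔ (iii) is [CHS, Theorem 3.10], and (i) ⇔ (ii) is [CHS, Theorem 6.3]. The matching theorem is [CHS, Theorem 7.5]. We do not treat the supplementary results on minimal $K$-types in [CHS, §8].

**The $R$-group.** Let $p=p_\kappa$. By (F1), each element of $W_\sigma$ has a representative that fixes $p$, and hence lies in $Z_K(\lambda)=T^c$. Conversely, $N_{T^c}(\mathfrak a_0)$ fixes $p$. In the coordinates of Lemma 2, $\exp Y$ normalizes $\mathfrak a_0$ exactly when all $t_j\in\frac\pi2\mathbb Z$. Since $W'_\sigma=1$,
$$R_\sigma=W_\sigma=N_{T^c}(\mathfrak a_0)/T\cong(\mathbb Z/2)^N,\qquad N=\dim\mathfrak t^c-\dim\mathfrak t=\dim\mathfrak a-d.$$
This recovers [CHS, Theorem 8.1], which is used in the $K$-theory computation of [CHST].

**The multiplicity.** In [CHS, Theorem 7.9] the multiplicity in (C) is given as $2^N$. The additional factor $2^{\lfloor d/2\rfloor}$ is needed when $d\geq2$. For example, for the trivial representation of $(\mathbb C^\times)^2$ we have $N=0$, while $H_D=S$ has dimension $2$. This does not affect the matching theorem.

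## References

[A] A. Afgoustidis, *On the analogy between real reductive groups and Cartan motion groups: a proof of the Connes–Kasparov isomorphism*, J. Funct. Anal. 277 (2019).

[BHY] J. Bradd, N. Higson, R. Yuncken, *Operator K-theory and tempiric representations*, arXiv:2412.18924.

[CHS] P. Clare, N. Higson, Y. Song, *On the Connes–Kasparov isomorphism, II: The Vogan classification of essential components in the tempered dual*, arXiv:2202.02857.

[CHST] P. Clare, N. Higson, Y. Song, X. Tang, *On the Connes–Kasparov isomorphism, I*, arXiv:2202.02855.

[DD] J. Ding, C.-P. Dong, *Spin norm, K-types, and tempered representations*, J. Lie Theory 26 (2016).

[DH] C.-P. Dong, J.-S. Huang, *Dirac cohomology of cohomologically induced modules for reductive Lie groups*, Amer. J. Math. 137 (2015).

[DoDu] C.-P. Dong, C. Du, *Spin norm and lambda norm*, arXiv:2301.01004.

[HC] Harish-Chandra, *Harmonic analysis on real reductive groups III*, Ann. of Math. 104 (1976).

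[HP] J.-S. Huang, P. Pandžić, *Dirac Operators in Representation Theory*, Birkhäuser, 2006.

[K] A. W. Knapp, *Representation Theory of Semisimple Groups*, Princeton University Press, 1986.

[KS] A. W. Knapp, E. M. Stein, *Intertwining operators for semisimple groups II*, Invent. Math. 60 (1980).

[L] V. Lafforgue, *K-théorie bivariante pour les algèbres de Banach et conjecture de Baum–Connes*, Invent. Math. 149 (2002).

[P] R. Parthasarathy, *Dirac operator and the discrete series*, Ann. of Math. 96 (1972).

[V] D. A. Vogan, *Representations of Real Reductive Lie Groups*, Birkhäuser, 1981.

[VZ] D. A. Vogan, G. J. Zuckerman, *Unitary representations with non-zero cohomology*, Compositio Math. 53 (1984).

[W] A. Wassermann, *Une démonstration de la conjecture de Connes–Kasparov pour les groupes de Lie linéaires connexes réductifs*, C. R. Acad. Sci. Paris Sér. I 304 (1987).
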